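\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}

\title{Cambrian signature Catalan combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos and Gonz\'alez D'Le\'on gave bijections between seven families of Catalan objects indexed by a composition $s$. We show that their theorem is the constant-sign case of a theorem that holds for every sequence of signs. The permutations in the signed theorem are the minimal elements of the classes of a Cambrian congruence of the $s$-weak order. We prove that descents define a bijection from such elements to $s$-Dyck paths for these congruences and for no others. The method also shows that the size of an $s$-permutree lattice and the $f$-vector of its canonical join complex do not depend on the directions of its decorations, as conjectured by Philippe and Pilaud. Finally, we determine exactly when two Cambrian quotients have isomorphic cover graphs. There is one graph in the classical case, but there are $2^{n-4}$ when $s$ has $n\ge4$ parts, all at least $3$.
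\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{descent} of a word is a pair of adjacent letters $ji$ with $j>i$. A permutation of $[n]:=\{1,\dots,n\}$ avoids the pattern $312$ exactly when no descent $ji$ has a letter $k$ with $i<k<j$ on its right. It avoids $231$ exactly when no descent has such a letter on its left. Both families are counted by the Catalan numbers.

Reading \cite{Reading06,Reading07} showed that the forbidden side can be chosen separately for each letter $k$, by means of a sign $\eps_k$. Every choice gives a Catalan family, in bijection with the noncrossing partitions and the triangulations of a suitably labeled polygon. It also gives a quotient of the weak order, called a \emph{Cambrian lattice}. These lattices depend on the signs, but their undirected cover graph is always the graph of the associahedron.

Catalan objects have been extended in another direction by Ceballos and Gonz\'alez D'Le\'on \cite{CG}. They attach seven families to a composition $s$, called a \emph{signature}, and their main theorem \cite[Theorem 2.1]{CG} puts these families in bijection. Ceballos and Pons \cite{CP} then introduced the $s$-weak order and its Tamari quotient. Philippe and Pilaud \cite{PP} described all lattice quotients of the $s$-weak order, and left the combinatorics of the analogues of Cambrian and permutree lattices as conjectures. Recently Ceballos and M\"uller \cite{CM,Muller} found one more $s$-Catalan family of noncrossing partitions and counted its multichains.

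In this paper we combine the two directions. We extend the seven families of \cite{CG} and the family of \cite{CM} to arbitrary signs, and we add a family of triangulations (Theorem \ref{thm:main}). The descent bijection behind this extension works for no other lattice quotient (Theorem \ref{thm:sharp}). It is a special case of a product formula for all $s$-permutree lattices (Theorem \ref{thm:product}). One part of the classical picture fails for general signatures: the cover graph depends on the signs. We determine this dependence completely (Theorem \ref{thm:graphs}).

\section{Preliminaries}

\subsection{Signatures and Dyck paths}
Fix a composition $s=(s(1),\dots,s(n))$. We write $s\ge2$ if all its parts are at least $2$, and we set
\[
m_i:=s(i)-1,\qquad N:=m_1+\dots+m_n,\qquad h_i:=1+m_1+\dots+m_{i-1}.
\]
Thus $s-\one=(m_1,\dots,m_n)$ and $h_{n+1}=N+1$. The intervals $I_i:=[h_i,h_{i+1}-1]$ are disjoint and cover $[N]$. We call $h_1,\dots,h_{n+1}$ the \emph{heads}, and the other elements of $[N]$ the \emph{non-heads}.

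An \emph{$s$-Dyck path} is a north-east lattice path from $(0,0)$ to $(N+1,n)$ whose north steps have abscissas $x_1\le\dots\le x_n$ with $0\le x_i<h_i$. The number of these paths is the \emph{$s$-Catalan number} $C_s$. A path is determined by its \emph{valleys}, the pairs $(x_j,j)$ with $x_j>x_{j-1}$. The first coordinates of the valleys form a set $B=\{b_1<b_2<\cdots\}\subseteq[N]$, and the second coordinates form a set $C=\{c_1<c_2<\cdots\}\subseteq[n]$. We call $(B,C)$ a \emph{valley pair}.

A pair of sets is a valley pair if and only if $|B|=|C|$ and $b_l<h_{c_l}$ for all $l$. In terms of the numbers
\[
d_j:=|B\cap[1,h_j-1]|-|C\cap[1,j-1]|,
\]
this condition says that
\begin{equation}\label{eq:valley}
d_{n+1}=0\qquad\text{and}\qquad d_j\ge1\text{ for all }j\in C.
\end{equation}

\subsection{Sign sequences}
Let $\eps=(\eps_1,\eps_2,\dots)$ be a sequence of signs $\pm$, which we identify with $\pm1$. Let $\prec$ be the total order on positive integers that lists those of sign $+$ increasingly, followed by those of sign $-$ decreasingly. For $t<u$ we have $t\prec u$ if and only if $\eps_t=+$. The words minimum, smaller and larger always refer to the usual order.

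If $X$ is a finite set of positive integers and $t\in X$, then $X_{\ge t}$ is an interval of $(X,\prec)$ with $t$ at one end. Hence for $1\le r\le|X_{\ge t}|$ there is exactly one interval of $(X,\prec)$ with $r$ elements and minimum $t$. We denote it by $X[t,r]$.

\subsection{Congruences of the $s$-weak order}
An \emph{$s$-increasing tree} is a planar rooted tree whose internal nodes are labeled by $[n]$, increasingly away from the root, so that node $i$ has $s(i)$ children. A \emph{cavern} of $i$ is a space between two consecutive children of $i$. We number the caverns of $i$ from left to right by $I_i$.

For such a tree $T$, let $T_j$ be the tree formed by the nodes $1,\dots,j-1$, with all their other children turned into leaves. Thus $T_1$ is a single leaf, $T_{n+1}=T$, and $T_{j+1}$ is obtained by attaching $j$ at a leaf of $T_j$. The leaves and caverns of $T_j$ alternate from left to right, starting and ending with a leaf.

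A pair $(b,j)$ is a \emph{descent} of $T$ if
\begin{itemize}
\item $j$ is attached at the leaf of $T_j$ immediately to the left of the cavern $b$, and
\item $s(j)=1$, or the last child of $j$ in $T$ is a leaf.
\end{itemize}
If $b\in I_i$, the \emph{inner nodes} of the descent are the $k$ with $i<k<j$ and $s(k)\ge2$. The \emph{arc} of the descent records $b$, $j$, and the side of $b$ on which the caverns of each inner node lie.

The \emph{$s$-weak order} is a lattice on $s$-increasing trees. (It is indexed by $s-\one$ in \cite{CP,PP}.) We use the following facts; see \cite{CP} and \cite[Theorem B, Sections 3 and 4]{PP}.

\begin{theorem}[Ceballos--Pons, Philippe--Pilaud]\label{thm:PP}
The elements covered by a tree correspond to its descents. Every arc comes from exactly one tree with a single descent. Lattice congruences correspond to the sets $\A$ of arcs that are closed under taking subarcs, and a cover is contracted if and only if its arc is not in $\A$.
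\end{theorem}

We need only two properties of subarcs. First, an inner node of a subarc is an inner node of the arc, and it lies on the same side in both. Second, cutting an arc from $b$ to $j$ at an inner node $k$ gives a subarc from $b$ to $k$.

A tree is \emph{minimal} in its congruence class if and only if all its arcs lie in $\A$. Its descents then index both the lower covers and the canonical joinands of its class in the quotient.

A \emph{decoration} $\delta$ assigns a set $\delta_k\subseteq\{+,-\}$ to each $k$ with $s(k)\ge2$. Let $\A_\delta$ be the set of arcs with no inner node $k$ on the right such that $+\in\delta_k$, and no inner node $k$ on the left such that $-\in\delta_k$. The corresponding quotient is the \emph{$s$-permutree lattice} of $\delta$. If $s\ge2$ and $\delta_k=\{\eps_k\}$ for all $k$, we write $\A_\eps$ and speak of the \emph{$(s,\eps)$-Cambrian} congruence and lattice. They depend only on $\eps_2,\dots,\eps_{n-1}$.

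\subsection{Cambrian $s$-Catalan objects}
We can now state the main result. The families are defined in Section \ref{sec:zoo}.

\begin{theorem}\label{thm:main}
For every signature $s$ and every sign sequence $\eps$ there are explicit bijections between:
\begin{enumerate}
\item $(s,\eps)$-trees;
\item $s$-Dyck paths;
\item $\eps$-avoiding Stirling $(s-\one)$-permutations, which represent the elements of the $(s,\eps)$-Cambrian lattice;
\item $\eps$-noncrossing $(s-\one)$-partitions;
\item complete $\eps$-noncrossing $s$-matchings;
\item $(s,\eps)$-angulations of an $(N+2)$-gon;
\item $(s,\eps)$-parenthesizations;
\item $\eps$-noncrossing partitions of $[N]$ with the first column property;
\item $(s,\eps)$-triangulations.
\end{enumerate}
Items (3), (4), (8) and (9) require $s\ge2$.
\end{theorem}

For $\eps=(+,+,\dots)$, items (1)--(7) are the families of \cite{CG} and item (8) is the family of \cite{CM}. The bijection from (3) to (2) is the \emph{descent map}. It sends a tree to $(B,C)$, where $B$ and $C$ are the sets of caverns and of nodes that occur in its descents.

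\begin{theorem}\label{thm:sharp}
Let $s\ge2$ and fix a lattice congruence of the $s$-weak order. The descent map is a bijection from minimal trees to valley pairs if and only if the congruence is $(s,\eps)$-Cambrian for some $\eps$.
\end{theorem}

Call $k\in[n-1]$ \emph{big} if $s(k)\ge3$. Define
\begin{gather*}
K=\{k_1<\dots<k_r\}:=\{k\in[n-2]\mid k\text{ or }k+1\text{ is big}\},\\
w_s(\eps):=\Big(\sum_{k_t<k\le k_{t+1}}\eps_k\Big)_{1\le t<r}.
\end{gather*}
The vector $w_s(\eps)$ is empty if $r\le1$.

\begin{theorem}\label{thm:graphs}
Let $s\ge2$. The $(s,\eps)$-Cambrian and $(s,\eps')$-Cambrian lattices have isomorphic undirected cover graphs if and only if $w_s(\eps)=\pm w_s(\eps')$.
\end{theorem}

Theorem \ref{thm:main} follows from Propositions \ref{prop:trees}, \ref{prop:partitions} and \ref{prop:triangulations} and Corollary \ref{cor:perms}, which match each family with $s$-Dyck paths. Theorem \ref{thm:sharp} is proved in Section \ref{sec:perms} and Theorem \ref{thm:graphs} in Section \ref{sec:graphs}. Enumerative consequences are collected in Section \ref{sec:enum}.

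\section{The Cambrian zoo and bijections}\label{sec:zoo}

\subsection{Trees, angulations and parenthesizations}
Take a planar rooted tree with $N+1$ leaves, and label the leaves from left to right by $[N+1]$ in the order $\prec$. For an internal node $v$, let $t(v)$ be the minimum label of a leaf below $v$. List the internal nodes $v_1,v_2,\dots$ by increasing $t(v)$, putting ancestors first in case of a tie. If all signs are $+$, this is preorder.

\begin{definition}[$(s,\eps)$-trees]
The tree is an \emph{$(s,\eps)$-tree} if the numbers of children of $v_1,v_2,\dots$ form the sequence $s$.
\end{definition}

Angulations of a polygon with a marked side, and parenthesizations of a word, are encoded by planar rooted trees \cite[Section 4]{CG}. The leaves are the unmarked sides or the letters. The \emph{$(s,\eps)$-angulations} and \emph{$(s,\eps)$-parenthesizations} are those encoded by $(s,\eps)$-trees, so they need no separate argument.

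\begin{proposition}\label{prop:trees}
Setting $x_i=t(v_i)-1$ gives a bijection from $(s,\eps)$-trees to $s$-Dyck paths.
\end{proposition}

\begin{proof}
Allow any set $X$ of $N+1$ leaf labels, and let $t_1\le\dots\le t_n$ be in $X$. We claim that there is at most one tree with $t(v_i)=t_i$ for all $i$, and that there is one exactly when $|X_{>t_i}|\ge m_i+\dots+m_n$ for all $i$. This is clear for $n=0$.

For $n\ge1$, an internal child of $v_n$ would be listed after $v_n$. So the children of $v_n$ are leaves, and their labels form $X[t_n,s(n)]$. This interval exists exactly when $|X_{>t_n}|\ge m_n$. Replace $v_n$ by a leaf labeled $t_n$. This deletes $m_n$ labels larger than $t_n$, and changes neither the values of $t$ nor the order of the other nodes. Conversely, expanding the leaf $t_n$ of the smaller tree creates a node that is listed last. The claim follows by induction.

For $X=[N+1]$ the inequalities read $t_i\le h_i$.
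\end{proof}

\subsection{Stirling permutations}\label{sec:perms}
Let $s\ge2$. A \emph{Stirling $(s-\one)$-permutation} is a word with $m_i$ copies of each $i\in[n]$ that avoids the pattern $212$. Read the caverns of an $s$-increasing tree from left to right and write $i$ for each cavern of $i$. This is Gessel's bijection onto Stirling $(s-\one)$-permutations; see \cite[Section 3.3]{CG}. It turns the descents of the tree into the descents of the word.

\begin{definition}[$\eps$-avoiding Stirling permutations]
A Stirling permutation is \emph{$\eps$-avoiding} if, for every descent $ji$ and every $k$ with $i<k<j$, the copies of $k$ lie to the left of the descent when $\eps_k=+$ and to its right when $\eps_k=-$.
\end{definition}

These words correspond to the minimal trees for $\A_\eps$. When all signs are $+$ they are the $312$-avoiding Stirling permutations. Indeed, in an occurrence $j\cdots i\cdots k$ of $312$, no copy of $k$ lies between $j$ and $i$. So some descent in that stretch jumps over the value $k$.

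\subsubsection{Trees with prescribed descents}
Here $s$ may have parts equal to $1$. For an $s$-increasing tree $T$, let $B(T)$ be the set of caverns that occur in descents. Among the nodes that occur in descents, let $C(T)$ consist of those whose last child is a leaf, and let $U(T)$ consist of the others. Every node of $U(T)$ has a single child, and $T$ has $|C(T)|+|U(T)|$ descents. We write $\chi(S)$ for $1$ or $0$ according as the statement $S$ is true or false.

\begin{theorem}\label{thm:product}
Let $s$ be any signature and $\delta$ a decoration. Let $B\subseteq[N]$, and let $C,U\subseteq[n]$ be disjoint, with $s(j)=1$ for $j\in U$. The number of minimal trees $T$ for $\A_\delta$ with $(B(T),C(T),U(T))=(B,C,U)$ is zero unless $(B,C)$ is a valley pair. In that case it is $\omega_1\cdots\omega_n$, where $e_j:=d_j-\chi(j\in C)$ and
\[
\omega_j:=\begin{cases}
d_j&\text{if }s(j)=1,\ j\in C\cup U,\\
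1&\text{if }s(j)=1,\ j\notin C\cup U,\\
e_j+1&\text{if }s(j)\ge2,\ |\delta_j|=0,\\
1&\text{if }s(j)\ge2,\ |\delta_j|=1,\\
\chi(e_j=0)&\text{if }s(j)\ge2,\ |\delta_j|=2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Call a cavern $b$ of $T_j$ \emph{open at time $j$} if the leaf of $T_j$ immediately to its left is an internal node of $T$. We claim that
\begin{equation}\label{eq:open}
b\text{ is open at time }j\iff T\text{ has a descent }(b,j')\text{ with }j'\ge j.
\end{equation}
If $b$ is open, start at that internal node and follow last children. The final internal node $j'$ that we meet gives a descent $(b,j')$. If $b$ is not open, no node $j'\ge j$ is attached immediately to its left. This proves the claim.

Suppose that $B(T)=B$ and $C(T)=C$. The passage from $T_j$ to $T_{j+1}$ obeys three rules.
\begin{enumerate}
\item[(a)] If $j\in C$, then $j$ is attached immediately to the left of an open cavern, and this cavern stops being open.
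\item[(b)] If $j\notin C$, then $j$ is attached at the rightmost leaf, or immediately to the left of an open cavern, which stays open.
\item[(c)] The other old caverns keep their status. A cavern of $j$ is open at time $j+1$ if and only if it belongs to $B$.
\end{enumerate}
Hence exactly $d_j$ caverns are open at time $j$, and \eqref{eq:valley} holds.

Conversely, let $(B,C)$ be a valley pair. Build a tree by these rules, treating ``open'' as a mark. No node is ever attached immediately to the left of an unmarked cavern. Every marked cavern eventually receives a node there, because $d_{n+1}=0$. So the marks show the true status, and the tree has $B(T)=B$ and $C(T)=C$. Such trees therefore correspond bijectively to sequences of choices in (a) and (b).

A node $j\notin C$ with $s(j)=1$ belongs to $U(T)$ exactly when it is not attached at the rightmost leaf. This gives the first two values of $\omega_j$.

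Now let $s(j)\ge2$. Exactly $e_j$ caverns of $T_j$ are open at time $j+1$. In both (a) and (b) there are $e_j+1$ choices. They are distinguished by the number $p_j\in\{0,\dots,e_j\}$ of those caverns that lie to the left of $j$. By \eqref{eq:open}, those caverns are precisely the caverns of the descents that have $j$ as an inner node. So $T$ is minimal if and only if $p_j=0$ whenever $+\in\delta_j$, and $p_j=e_j$ whenever $-\in\delta_j$. This gives the last three values.
\end{proof}

\subsubsection{Bijection between $\eps$-avoiding Stirling permutations and $s$-Dyck paths}
For a Cambrian congruence, $U$ is empty and every $\omega_j$ equals $1$.

\begin{corollary}\label{cor:perms}
For $s\ge2$, the descent map is a bijection from $\eps$-avoiding Stirling $(s-\one)$-permutations to valley pairs.
\end{corollary}

For example, take $s=(3,4,4,2,5)$ and the path with abscissas $(0,0,2,8,8)$, so that $B=\{2,8\}$ and $C=\{3,4\}$. The rules produce $1222334315555$ if $\eps_2=+$, and $1334312225555$ if $\eps_2=-$.

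\begin{proof}[Proof of Theorem \ref{thm:sharp}]
One direction is Corollary \ref{cor:perms}. Suppose that the descent map is bijective for the set of arcs $\A$. The valley pairs $(\{b\},\{j\})$ show that $\A$ contains exactly one arc from $b\in I_i$ to each $j>i$. Since $\A$ is closed under subarcs, all of them are obtained by cutting the one that ends at $n$. So there are signs $\eps(b,k)$, for $i<k<n$, such that $\A$ consists of the arcs in which each inner node $k$ lies to the left of $b$ if $\eps(b,k)=+$, and to the right otherwise.

We show by induction on $k$ that $\eps(b,k)$ does not depend on $b$. Let $b\ne b'$ be caverns of nodes smaller than $k$. We count the minimal trees with valley pair $(\{b,b'\},\{k,k+1\})$ using the rules (a)--(c). By induction, each step $j<k$ has exactly one allowed choice. Say $b$ lies to the left of $b'$ in the resulting tree $T_k$.

Attaching $k$ next to $b$ is allowed if and only if $\eps(b',k)=+$. Attaching it next to $b'$ is allowed if and only if $\eps(b,k)=-$. The later steps are forced and impose no condition. Exactly one of the two choices must be allowed, so $\eps(b,k)=\eps(b',k)$.
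\end{proof}

\subsection{Noncrossing partitions and matchings}
A partition of a finite set $X$ of positive integers is \emph{$\eps$-noncrossing} if there are no $u_1\prec u_2\prec u_3\prec u_4$ with $u_1,u_3$ in one block and $u_2,u_4$ in another. Its \emph{type} is the sequence of its block sizes, with the blocks listed by increasing minima.

\begin{definition}[$\eps$-noncrossing families]
An \emph{$\eps$-noncrossing $(s-\one)$-partition} is an $\eps$-noncrossing partition of $[N]$ whose type is obtained from $s-\one$ by adding adjacent parts. A \emph{complete $\eps$-noncrossing $s$-matching} is an $\eps$-noncrossing partition of $[N+n]$ of type $s$. Following \cite{CM}, a partition of $[N]$ has the \emph{first column property} if every non-head is the minimum of its block.
\end{definition}

\begin{lemma}\label{lem:peel}
Let $t_1<\dots<t_k$ be in $X$, and let $(r_1,\dots,r_k)$ be a composition of $|X|$. At most one $\eps$-noncrossing partition of $X$ has these minima and this type. There is one if and only if $|X_{\ge t_l}|\ge r_l+\dots+r_k$ for all $l$.
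\end{lemma}

\begin{proof}
The last block is an interval of $(X,\prec)$. Otherwise an element $u$ of another block would lie between two of its elements. The minimum of the block of $u$ lies outside the interval $X_{\ge t_k}$, so the two blocks would cross.

The last block is therefore $X[t_k,r_k]$, which exists exactly when the last inequality holds. Deleting it lowers both sides of the other inequalities by $r_k$. A block that is an interval crosses no other block, so the result follows by induction.
\end{proof}

\begin{proposition}\label{prop:partitions}
The families (4), (5) and (8) of Theorem \ref{thm:main} are in bijection with $s$-Dyck paths.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:peel}. For (5), the inequalities read $t_i-i<h_i$, and we set $x_i=t_i-i$.

For (4), a type is given by the indices $1=c_0<c_1<\dots<c_k\le n$ at which its parts begin. The conditions on the minima $t_0<\dots<t_k$ are $t_l\le h_{c_l}$. They say that $t_0=1$ and that $(\{t_1-1,\dots,t_k-1\},\{c_1,\dots,c_k\})$ is a valley pair.

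For (8), put $q_l=r_1+\dots+r_{l-1}$. The $\eps$-noncrossing partitions of $[N]$ correspond to the pairs of subsets $\{t_l-1\}$ and $\{q_l\}$ of $[0,N-1]$ that have the same size, contain $0$, and satisfy $t_l-1\le q_l$. Let $E$ and $B$ be their respective complements. Taking complements reverses the componentwise order, so the condition becomes $B\le E$ componentwise. The first column property says that $E=\{h_c-1\mid c\in C\}$ for some $C\subseteq[2,n]$. The condition then says that $(B,C)$ is a valley pair.
\end{proof}

\subsection{Triangulations}
From here to the end of Section \ref{sec:graphs}, assume $s\ge2$. Let $P=P(s,\eps)$ be a convex polygon with vertices $0,1,\dots,N+1$ from left to right. The vertices in $I_k$ lie on the lower boundary if $\eps_k=+$, and on the upper boundary if $\eps_k=-$. A chord is \emph{admissible} if it is a side of $P$ or its larger endpoint is a head. The only admissible chord from a non-head $y$ to a smaller vertex is thus the side $(y-1,y)$.

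\begin{definition}[$(s,\eps)$-triangulations]
An \emph{$(s,\eps)$-triangulation} is a triangulation of $P$ by admissible diagonals. We denote by $G(s,\eps)$ the graph on these triangulations whose edges are the flips.
\end{definition}

In any triangulation of $P$, each $x\in[N]$ is the middle vertex of exactly one triangle $\Delta_x$. If $\Delta_x$ and $\Delta_y$ are adjacent and $x<y$, they form a quadrilateral $\{a<x<y<b\}$ in which $ax$ and $yb$ are sides. The flip in this quadrilateral changes which of $\Delta_x$ and $\Delta_y$ lies below the diagonal. We call it a \emph{down flip} if $\Delta_y$ starts below.

\begin{lemma}\label{lem:flip}
In an $(s,\eps)$-triangulation, the flip between adjacent triangles $\Delta_x$ and $\Delta_y$ with $x<y$ is an edge of $G(s,\eps)$ if and only if $y$ is a head.
\end{lemma}

\begin{proof}
The largest vertex of a triangle has two smaller neighbors, so $b$ is a head. The new diagonal has larger endpoint $y$ or $b$, so it is admissible if $y$ is a head. Conversely, if it is admissible, then both $ay$ and $xy$ are admissible, and $y$ is a head.
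\end{proof}

\subsubsection{Bijection between $(s,\eps)$-triangulations and $s$-Dyck paths}
For a triangulation of $P$, let $f(u)$ be the number of triangles whose largest vertex is at most $u$.

\begin{proposition}\label{prop:triangulations}
Setting $x_i=f(h_i)$ gives a bijection from $(s,\eps)$-triangulations to $s$-Dyck paths.
\end{proposition}

\begin{proof}
We first show that, for any distribution of the vertices between the two boundaries, triangulations correspond bijectively to sequences $f(1)\le\dots\le f(N)$ with $0\le f(u)<u$. This is clear for $N=1$. Contracting the side $(N,N+1)$ gives a triangulation on $0,\dots,N$ with the same values $f(1),\dots,f(N-1)$. It has a fan of $N-1-f(N-1)$ triangles at the vertex $N$. To undo the contraction, we open one edge of this fan into a triangle. These choices give each value of $f(N)$ from $f(N-1)$ to $N-1$ exactly once, which completes the induction.

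The smaller neighbors of a vertex are consecutive around it. So all diagonals are admissible if and only if no non-head is the largest vertex of a triangle. This says that $f$ is constant on each $I_i$.
\end{proof}

\subsubsection{Bijection between Cambrian classes and $(s,\eps)$-triangulations}
We recall the sweep map of \cite{Reading06}. Let $\tau$ be a permutation of $[N]$. A \emph{gap} is a position between two letters or at an end of $\tau$. A letter \emph{faces} a gap, or another letter, if it is a lower vertex and stands to the right of it, or is an upper vertex and stands to the left of it. The vertices $0$ and $N+1$ face everything.

The vertices that face a gap $\gamma$, in increasing order, form a path $\lambda(\gamma)$. As $\gamma$ moves from left to right, these paths sweep $P$ from bottom to top, and their edges form a triangulation. Passing the letter $x$ sweeps the triangle $\Delta_x$. Its other vertices are the largest vertex smaller than $x$ and the smallest vertex larger than $x$, among those that face $x$.

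Given a Stirling $(s-\one)$-permutation $\sigma$, replace the copies of $k$ by the elements of $I_k$. Write them increasingly from right to left if $\eps_k=+$, and from left to right if $\eps_k=-$. Of two elements of $I_k$, the smaller then faces the larger, and the larger does not face the smaller. Let $\eta(\sigma)$ be the triangulation of the resulting permutation. If a non-head $y$ faces a gap, so does $y-1$. Hence $\eta(\sigma)$ is an $(s,\eps)$-triangulation.

A descent of $\sigma$ becomes a factor $yx$ with $y\in I_j$ and $x<h_j$. By the definition of $\A_\eps$,
\begin{equation}\label{eq:face}
\text{its arc is in }\A_\eps\iff\text{no $z$ with $x<z<h_j$ faces $x$}.
\end{equation}
The corresponding lower cover $\sigma'$ is obtained by replacing $Wx$ by $xW$, where $W$ is the factor from the first to the last copy of $j$; see \cite{CP,GMPTY}.

\begin{lemma}\label{lem:cover}
If the arc is not in $\A_\eps$, then $\eta(\sigma')=\eta(\sigma)$. Otherwise $\eta(\sigma')$ is obtained from $\eta(\sigma)$ by a down flip between $\Delta_x$ and $\Delta_{h_j}$.
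\end{lemma}

\begin{proof}
Only the position of $x$ relative to $W$ changes. The letter $h_j$ faces every other letter $v$ of $W$, and $x<h_j<v$. So only $\Delta_x$ and $\Delta_{h_j}$ can change.

If some $z$ with $x<z<h_j$ faces $x$, then it faces both $x$ and $h_j$ in both words, and neither triangle changes. Otherwise $h_j$ is a vertex of $\Delta_x$ for exactly one of the two words. The triangulations are then distinct and differ in at most two triangles, so they differ by a flip. It is a down flip because $h_j$ precedes $x$ in $\sigma$.
\end{proof}

\begin{lemma}\label{lem:down}
If $\sigma$ is $\eps$-avoiding, every down flip from $\eta(\sigma)$ in $G(s,\eps)$ comes from a descent of $\sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flip}, the flip is between $\Delta_x$ and $\Delta_y$ with $x<y=h_j$ for some $j$. Their common diagonal $(p,q)$ satisfies $p\le x<y\le q$. The letter $y$ precedes $x$, and $(p,q)$ is an edge of $\lambda(\gamma)$ for every gap $\gamma$ between them. So $p$ and $q$ face all these gaps, and every letter standing between $y$ and $x$ is smaller than $p$ or larger than $q$.

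Suppose that one of these letters is smaller than $p$, and let $v$ be the first. Its predecessor is at least $h_j$, so the two form a descent. The letter $p$ faces $v$ and $v<p<h_j$, which contradicts \eqref{eq:face}.

Hence the predecessor $y'$ of $x$ lies in some $I_l$ with $l\ge j$, and $y'x$ is a descent. Suppose that $l>j$. Then $x<q<y'$ and $q$ faces $x$, so \eqref{eq:face} forces $q\in I_l$. Now $y'$ stands between $y$ and $x$, and $q$ does not. So $x$ or $y$ stands between two copies of $l$, which gives a pattern $212$. Thus $l=j$, and Lemma \ref{lem:cover} shows that the descent $y'x$ gives the flip.
\end{proof}

\begin{theorem}\label{thm:eta}
The map $\eta$ induces an isomorphism from the cover graph of the $(s,\eps)$-Cambrian lattice to $G(s,\eps)$.
\end{theorem}

\begin{proof}
In a finite lattice, each congruence class is connected by contracted covers. Two classes are adjacent in the quotient exactly when an uncontracted cover joins them. By Lemma \ref{lem:cover}, $\eta$ is constant on classes and sends adjacent classes to adjacent triangulations.

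If $\sigma$ is minimal, then by Lemmas \ref{lem:cover} and \ref{lem:down} the down flips of $\eta(\sigma)$ determine the descents of $\sigma$. By Corollary \ref{cor:perms} they determine $\sigma$. So $\eta$ is injective on classes. It is bijective because both sets have $C_s$ elements. Every edge of $G(s,\eps)$ is a down flip from one of its ends, so it comes from a cover by Lemma \ref{lem:down}.
\end{proof}

\section{The flip graphs}\label{sec:graphs}

We now prove Theorem \ref{thm:graphs}. For $n\le2$ there is only one Cambrian congruence, so let $n\ge3$. The copies of $n$ are consecutive in every Stirling permutation, so we may assume $s(n)=2$.

Let $Q_\eps:=P((2,\dots,2),\eps)$, with vertices $0,\dots,n+1$. The polygon $P(s,\eps)$ is obtained from $Q_\eps$ by stretching each vertex $k\in[n]$ into the path $I_k$. Write $\bar h_k:=\max I_k$ and $\bar h_0:=0$. A bijection between the vertices of two polygons is \emph{dihedral} if it sends sides to sides.

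\begin{lemma}\label{lem:dihedral}
We have $w_s(\eps)=\pm w_s(\eps')$ if and only if some dihedral map $g:Q_\eps\to Q_{\eps'}$ preserves the set $[0,k]$ for every $k\in K$.
\end{lemma}

\begin{proof}
We may assume $K\ne\emptyset$. The sets $[0,k_t]$ are nested boundary paths. Going from $[0,k_t]$ to $[0,k_{t+1}]$ adds $p$ vertices at the lower end and $q$ at the upper end. Here $p+q=k_{t+1}-k_t$, and $p-q$ is the $t$-th entry of $w_s(\eps)$. Exactly two dihedral maps preserve $[0,k_1]$. One respects its lower and upper ends, and the other exchanges them. They preserve all the other sets exactly when $w_s(\eps)=w_s(\eps')$ and $w_s(\eps)=-w_s(\eps')$, respectively.
\end{proof}

\subsection{Construction of isomorphisms}

\begin{lemma}\label{lem:last}
Changing $\eps_1$ or $\eps_{n-1}$ does not change $G(s,\eps)$ up to isomorphism.
\end{lemma}

\begin{proof}
The congruence does not depend on $\eps_1$. For $\eps_{n-1}$, write $I_{n-1}=\{z_1<\dots<z_m\}$ and call the vertices smaller than $z_1$ \emph{old}. The remaining vertices form a boundary path $z_1,\dots,z_m,p,q$, where $p$ and $q$ are heads. Changing the sign replaces it by a path $q',p',z_m,\dots,z_1$, read in the same direction, where $p'$ and $q'$ are heads.

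Fix the diagonals between old vertices. For $v$ old and $t\in[m]$, map
\[
vz_1\mapsto vq',\qquad vp\mapsto vp',\qquad vq\mapsto vz_1,\qquad z_tp\mapsto z_tp',\qquad z_tq\mapsto z_tq'.
\]
Sides go to sides, so this is a bijection on admissible diagonals. Among diagonals with an old endpoint, the cyclic order of the endpoints is preserved. Among the others it is reversed. Finally, $z_tp$ crosses no admissible diagonal with an old endpoint, and $z_tq$ crosses exactly those of the form $vp$. The same holds with primes. So crossings are preserved in both directions, and hence so are triangulations and flips.
\end{proof}

\begin{proposition}\label{prop:suff}
If $w_s(\eps)=\pm w_s(\eps')$, then $G(s,\eps)\cong G(s,\eps')$.
\end{proposition}

\begin{proof}
Take $g$ as in Lemma \ref{lem:dihedral}. We may assume that, for every big $k$, the map $g$ fixes $k$ and preserves $[0,k-1]$. For $2\le k\le n-2$ this holds because $k-1,k\in K$. If $1$ is big, then $g$ preserves $\{0,1\}$, and changing $\eps'_1$ exchanges these two labels. If $n-1$ is big, then $g$ preserves the boundary path on $\{n-1,n,n+1\}$, and changing $\eps'_{n-1}$ moves the label $n-1$ from one end of it to the other. Lemma \ref{lem:last} allows both changes.

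Now $g$ extends to a dihedral map $P(s,\eps)\to P(s,\eps')$ that, for every big $k$, is the identity on $I_k$ and preserves $[0,h_k-1]$. The inadmissible diagonals are those from a non-head to a smaller vertex, so they are preserved.
\end{proof}

\subsection{Corners and tracks}
For the converse we locate a subdivided associahedron inside $G=G(s,\eps)$. A \emph{break} of an $(s,\eps)$-triangulation is a non-head $y$ such that $\Delta_{y-1}$ and $\Delta_y$ have different largest vertices. A \emph{corner} is a vertex of $G$ with no break.

\begin{lemma}\label{lem:degree}
A non-head $y$ is a break if and only if $\Delta_{y-1}$ and $\Delta_y$ are not adjacent. The degree of a vertex of $G$ is $n-1$ plus its number of breaks.
\end{lemma}

\begin{proof}
We have $\Delta_y=\{y-1,y,b\}$, and $(y-1,y)$ is a side of $P$. An adjacent triangle with a smaller middle vertex has two vertices smaller than $y$. So it contains $(y-1,b)$ and equals $\Delta_{y-1}$. This proves the first statement. Together with Lemma \ref{lem:flip}, it shows that the diagonals that cannot be flipped in $G$ correspond to the non-heads that are not breaks. There are $N-1$ diagonals and $N-n$ non-heads.
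\end{proof}

Let $\theta$ be a triangulation of $Q_\eps$. Replace each of its chords $(i,j)$, $i<j$, by $(\bar h_i,h_j)$. A triangle $\{a<k<b\}$ becomes the polygon on $\{\bar h_a\}\cup I_k\cup\{h_b\}$, which we triangulate by the fan at $h_b$. The result is a corner $\hat\theta$.

Every corner arises exactly once in this way. Indeed, contracting each $I_k$ in a corner gives a triangulation $\theta$ of $Q_\eps$. Each $\Delta_y$ has the same largest vertex in the corner as in $\hat\theta$, so the two are equal by Proposition \ref{prop:triangulations}.

Let $\theta$ and $\theta'$ differ by a flip in the quadrilateral $\{a<i<j<b\}$. Then $\hat\theta$ and $\hat\theta'$ agree outside the polygon with vertices
\[
u_0=\bar h_a,\qquad \{u_1<\dots<u_{m_i}\}=I_i,\qquad h_j,\qquad h_b.
\]
In this polygon $u_0,\dots,u_{m_i}$ are consecutive, $(h_j,h_b)$ is a side, and every admissible diagonal ends at $h_j$ or $h_b$. So for each $t$ it has exactly one admissible triangulation containing $\{u_t,h_j,h_b\}$. These give a path $R_0,\dots,R_{m_i}$ in $G$ whose ends are $\hat\theta$ and $\hat\theta'$. We call it the \emph{track} of the flip. Its length is $m_i$.

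For $0<t<m_i$, the only break of $R_t$ is $u_{t+1}$. The edge of the track at $\hat\theta$ flips the image of the flipped diagonal of $\theta$. So each of the $n-1$ edges at $\hat\theta$ starts one track.

Call two edges of $G$ at a common vertex \emph{straight} if no cycle of length $4$ or $5$ contains both.

\begin{lemma}\label{lem:straight}
Consider two edges of $G$ at a vertex $R$, which flip diagonals $D$ and $D'$.
\begin{enumerate}
\item If $D$ and $D'$ are not sides of a common triangle, the edges lie on a $4$-cycle and on no $5$-cycle.
\item Otherwise $D$ and $D'$ triangulate a pentagon $\{p_1<\dots<p_5\}$. If $p_3$ is a head, the edges lie on a $5$-cycle. If not, they are straight, $p_3$ is a break, and $D,D'$ are the two diagonals separating $\Delta_{p_3-1}$ from $\Delta_{p_3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cycle of length $4$ or $5$ through both edges, and walk two steps from $R$ in each direction. Each vertex reached lacks exactly two diagonals of $R$. These include $D$ in one direction and $D'$ in the other. The two vertices are equal or adjacent, and a flip cannot exchange two diagonals of $R$. So both lack exactly $D$ and $D'$.

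The cycle therefore lies among the triangulations of $P$ that contain $R\setminus\{D,D'\}$. In case (1) these form a $4$-cycle, which lies in $G$. In case (2) they form a $5$-cycle, which lies in $G$ if and only if $p_3,p_4,p_5$ are heads.

The triangles of the pentagon are $\Delta_{p_2},\Delta_{p_3},\Delta_{p_4}$. The vertex $p_5$ is a head because it is the largest vertex of a triangle, and $p_4$ is a head by Lemma \ref{lem:flip}. If $p_3$ is a non-head, then $p_2=p_3-1$, and $\Delta_{p_2}$ is not adjacent to $\Delta_{p_3}$ by the same lemma.
\end{proof}

\begin{lemma}\label{lem:induced}
For every isomorphism $G(s,\eps)\to G(s,\eps')$ there is a dihedral map $g:Q_\eps\to Q_{\eps'}$ such that the isomorphism sends each $\hat\theta$ to $\widehat{g\theta}$ and sends tracks to tracks.
\end{lemma}

\begin{proof}
The corners are the vertices of degree $n-1$. An inner vertex $R_t$ of a track has one break, so it has at most one straight pair of edges by Lemma \ref{lem:straight}. The two edges of the track form such a pair, since their pentagon is $\{u_{t-1}<u_t<u_{t+1}<h_j<h_b\}$. So the tracks are the paths obtained by leaving a corner along an edge and going straight until the next corner.

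The isomorphism therefore preserves corners and tracks, and it induces an isomorphism between the flip graphs of $Q_\eps$ and $Q_{\eps'}$. Every isomorphism between flip graphs of polygons with at least five vertices comes from a dihedral map. This holds because the automorphism group of the associahedron is dihedral \cite{Lee}, and graph isomorphisms of simple polytopes extend to their face lattices \cite{BM}.
\end{proof}

\subsection{Recovering the signs}
Fix $g$ as in Lemma \ref{lem:induced}. The \emph{label} of a set of four vertices is its second smallest element. A flip in a quadrilateral of label $i$ has a track of length $m_i$. So the image of this quadrilateral under $g$ has a label $i'$ with $m_{i'}=m_i$.

\begin{lemma}\label{lem:pentagon}
Let $\Pi=\{a<i<j<k<b\}$ be a set of vertices of $Q_\eps$, and write $g(\Pi)=\{a'<i'<j'<k'<b'\}$. If $i$ or $j$ is big, then $g$ sends the three quadrilaterals of label $i$ in $\Pi$ to those of label $i'$, and the two of label $j$ to those of label $j'$.
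\end{lemma}

\begin{proof}
If $m_i\ne m_j$, this follows by comparing the lengths of the tracks. Otherwise $i,j,i',j'$ are all big. The quadrilaterals of label $j$ are those that omit $a$ or $i$, so we must show that $g(\{a,i\})=\{a',i'\}$.

Fix a triangulation outside $\Pi$. For $v\in\Pi$, let $\theta_v$ be its completion by the fan at $v$. Call $v$ \emph{sharp} if the two edges at $\hat\theta_v$ that flip the diagonals of this fan lie on a $5$-cycle. The map $g$ preserves sharpness. Let $\{p<l<q\}$ be the triangle formed by $v$ and its two non-neighbors in the pentagon $\Pi$.

If $v=p$, the two diagonals become sides of $\Delta_{h_l}$ in $\hat\theta_v$. A corner has no break, so $v$ is sharp by Lemma \ref{lem:straight}.

If $v\ne p$, then $(l,q)$ is a diagonal of $\Pi$. Since $(k,b)$ is a side of $\Pi$, we have $l\in\{i,j\}$, so $l$ is big. In $\hat\theta_v$, one of the two diagonals has the endpoint $\bar h_l$ and the other has the endpoint $\bar h_p$. They are not sides of a common triangle, because $(\bar h_p,\bar h_l)$ is not admissible. So $v$ is not sharp.

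The sharp vertices are thus those smaller than both their non-neighbors, namely $a$ and $i$. In the same way, the sharp vertices of $g(\Pi)$ are $a'$ and $i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
By Theorem \ref{thm:eta}, Proposition \ref{prop:suff} and Lemma \ref{lem:dihedral}, it remains to show that $g$ preserves $[0,k]$ for all $k\in K$.

For big $k$, let $\Q_k$ be the set of quadrilaterals of label $k$. Any two of its members are joined by a sequence of members in which consecutive ones share three vertices. By Lemma \ref{lem:pentagon}, $g(\Q_k)\subseteq\Q_{\kappa(k)}$ for some big $\kappa(k)$. For big $k<l$, the same lemma applied to $\{0,k,l,n,n+1\}$ gives $\kappa(k)<\kappa(l)$. So $\kappa$ is the identity, and $g(\Q_k)=\Q_k$.

Two distinct vertices lie in no common member of $\Q_k$ if and only if both are smaller than $k$. Hence $g$ preserves $[0,k-1]$ when $k\ge2$. When $k\le n-2$, the intersection of all members of $\Q_k$ is $\{k\}$ if $k\ge2$, and $\{0,1\}$ if $k=1$. Hence $g$ preserves $[0,k]$ in that case. This covers every element of $K$.
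\end{proof}

\section{Enumeration}\label{sec:enum}

\subsection{Permutree lattices and $s$-Narayana numbers}
The factors in Theorem \ref{thm:product} depend on $\delta$ only through the sizes $|\delta_k|$.

\begin{corollary}\label{cor:permutree}
Let $s$ be any signature. Replacing a decoration $\{+\}$ by $\{-\}$ does not change the distribution of $(B(T),C(T),U(T))$ on minimal trees. In particular, it changes neither the cardinality of the $s$-permutree lattice nor the $f$-vector of its canonical join complex.
\end{corollary}

For $s\ge2$, the $s$-Narayana number of \cite{CG} that counts paths with $k$ valleys has the following interpretations for every $\eps$. It counts the $\eps$-avoiding Stirling permutations with $k$ descents, and the elements of the $(s,\eps)$-Cambrian lattice with $k$ lower covers. It also counts the partitions of family (4) with $k+1$ blocks, and those of family (8) with $N-k$ blocks.

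\subsection{Multichains}
Order family (8) by refinement. For $\eps=(+,+,\dots)$, Ceballos and M\"uller \cite[Theorem 1.3]{CM} proved that the number of multichains $\pi_1\le\dots\le\pi_k$ is $C_{k(s-\one)+\one}$.

\begin{corollary}
The same formula holds for every $\eps$.
\end{corollary}

\begin{proof}
The first column property passes to refinements. So the elements below $\pi_k$ form a product of ordinary noncrossing partition lattices, which depends only on the type of $\pi_k$. By Lemma \ref{lem:peel}, the number of partitions with given minima and type does not depend on $\eps$.
\end{proof}

\subsection{Cover graphs}
The $t$-th entry of $w_s(\eps)$ takes $k_{t+1}-k_t+1$ values, symmetric about $0$ and independent of the other entries. Theorem \ref{thm:graphs} thus gives the following count.

\begin{corollary}
For $s\ge2$, the number of isomorphism classes of cover graphs of $(s,\eps)$-Cambrian lattices is
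\[
\Big\lceil\frac12\prod_{1\le t<r}(k_{t+1}-k_t+1)\Big\rceil.
\]
It equals $2^{n-4}$ if $n\ge4$ and $s(i)\ge3$ for all $i$.
\end{corollary}

For instance, the Fuss--Catalan signature $(3,3,3,3,3)$ gives two non-isomorphic graphs on $273$ vertices, according to whether $\eps_2=\eps_3$.

\section{Relation to earlier constructions}

For $s=(2,\dots,2)$, the Cambrian permutations, noncrossing partitions and triangulations, and Theorem \ref{thm:eta}, are due to Reading \cite{Reading06,Reading07}. The invariance of the size and the $f$-vector of permutree lattices in that case goes back to Pilaud and Pons \cite{PilaudPons}. The open caverns in the proof of Theorem \ref{thm:product} adapt the encoding of permutations by Fran\c{c}on and Viennot \cite{FV}. For constant signs, the description of a noncrossing partition by its minima and block sizes is classical; see for example \cite{Athanasiadis}.

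The $s$-permutree congruences were introduced by Philippe and Pilaud. The last statement of Corollary \ref{cor:permutree} is, paraphrased in our notation, the invariance that they conjecture in \cite[Section 4]{PP}. They state a separate conjecture for congruences that they call Cambrian and that they index by an arc. Our Cambrian congruences are defined by decorations. Theorem \ref{thm:graphs} concerns these, and we make no claim about the formulation by an arc.

The $(s,\eps)$-triangulations are closely related to the noncrossing bipartite trees in a signed polygon studied by Pilaud \cite{Pilaud}, which are counted by lattice paths as well. Further lattices of this kind appear among the framing lattices of von Bell and Ceballos \cite{vBC}. We therefore do not regard the count in Proposition \ref{prop:triangulations} as new. What we add for this family is its identification with a quotient of the $s$-weak order and the classification of its flip graphs.

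\end{document}
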